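\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\T}{\mathcal{T}}
\begin{document}
\title{From approximate to exact data collapse\\ in financial time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holdom observed that departures from Gaussianity, and the two and three-point autocorrelations of functions of price changes, depend on the function almost only through a constant factor. We determine when this collapse is exact, for stationary volatility dynamics of any kind. At fine sampling the two and three-point functions can collapse exactly, for all functions and lags and with Holdom's constants. The curves that can occur are precisely the convex ones, which allows long memory, and this characterization is stable under errors. Collapse at four points, or at every sampling interval, forces exponential memory. The departures from Gaussianity collapse exactly only for frozen volatility, and they join the common curve asymptotically if and only if that curve is slowly varying. We also give sharp bounds on the spread of the curves when volatility structures are superposed.\\
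Keywords: time series, stochastic volatility, autocorrelation, data collapse
\end{abstract}

Price changes in liquid markets are nearly uncorrelated, yet nonlinear functions of them stay correlated over long lags, and their distribution approaches a Gaussian only slowly \cite{cont,dge}. Holdom \cite{holdom} probed foreign exchange data with six functions $f$ of the price change. For each he measured 1) the departure $F$ from a Gaussian, 2) the autocorrelation $G$, and 3) a three-point autocorrelation $H$. After division by constants $\zeta_f$, $\xi_f$ and $\kappa_f$ the six curves nearly coincided. He calculated the constants by giving the price changes a common gamma distributed variance, and argued heuristically that volatility structures on many time scales can be absorbed into an effective shape parameter $\eta$. This leaves open whether any time series has such a collapse exactly, which curves can arise, and what a collapse implies about the volatility. We answer these questions here.

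We take the log price to be $\int\sqrt{V}\,dW$, where $W$ is a Brownian motion and the squared volatility $V$ is independent of $W$. Throughout, $V$ is positive, stationary, measurable and continuous in probability. Its one-point law $\mu$ has no atoms, unit mean and finite variance $s^2$. The standardized price change over a sampling interval $\delta$ is
\begin{equation}
X_t=\sqrt{A_t}\,Z_t,\qquad A_t=\frac1\delta\int_t^{t+\delta}V_u\,du .
\end{equation}
The $Z_t$ are standard Gaussians, independent of $V$ and, for disjoint intervals, of each other. We write $\delta=0$ for the limit of fine sampling, in which $A_t=V_t$. To a function $f$ we associate
\[
\varphi(v)=\av{f(\sqrt v\,Z)} .
\]
In the average of a product over disjoint intervals, $f(X_t)$ may be replaced by $\varphi(A_t)$.

For times $t_1<\dots<t_n$ with spacings larger than $\delta$ we put $f_i=f(X_{t_i})$ and define
\begin{equation}\label{B}
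B_n=\av{f_1Qf_2Q\cdots Qf_n},
\end{equation}
where $Q$ subtracts from the expression on its right the mean of that expression. These are the time-ordered, or Boolean, cumulants \cite{terwiel,sw}. With $\sigma_f^2$ the variance of $f(X)$, the quantities of \cite{holdom} are
\begin{equation}
F=\frac{\av{\varphi(A)}}{\varphi(1)}-1,\qquad
G=\frac{B_2(0,\tau)}{\sigma_f^2},\qquad
H=\frac{B_3(0,\tau/2,\tau)}{\sigma_f^3}.
\end{equation}
Let $b_n$ be the value of $B_n$ when all $n$ price changes share one variance drawn from $\mu$. Thus $b_2=\av{\varphi^2}-\av\varphi^2$ and $b_3=\av{\varphi^3}-2\av{\varphi^2}\av\varphi+\av\varphi^3$. Whenever the denominators are nonzero we define
\begin{equation}
\hat F=\frac{F(f,\delta)}{F(f,0)},\qquad
\hat G=\frac{B_2(0,\tau)}{b_2},\qquad
\hat H=\frac{B_3(0,\tau/2,\tau)}{b_3},
\end{equation}
the last two at $\delta=0$. If $\mu$ is gamma with shape $\eta$, these are $\eta F/\zeta_f$, $\eta G/\xi_f$ and $\eta H/\kappa_f$. The constants tabulated in \cite{holdom} are those of $\eta=3/2$.

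Let $\T$ be the space of real trigonometric polynomials in $\ln|x|$, with arbitrary real frequencies. We say that \emph{order $n$ collapses} at the interval $\delta$ if
\begin{equation}\label{coll}
B_n=k(f)\,h(t_1,\dots,t_n)
\end{equation}
for all $f\in\T$ and all allowed times. Neither $k$ nor $h$ is prescribed. This is a weaker requirement than collapse for all bounded $f$. Our results are as follows.

\medskip\noindent
1) \emph{Let $c:[0,\infty)\to[0,1]$ be convex with $c(0)=c(0+)=1$. For every $\mu$ there is a $V$ such that, at $\delta=0$,
\begin{equation}\label{exact}
B_2=b_2\,c(t_2-t_1),\qquad B_3=b_3\,c(t_3-t_1)
\end{equation}
for all $f$ with $\av{|f(X)|^3}<\infty$. In particular $\hat G=\hat H=c(\tau)$. If $c(\infty)=0$ and $c'(0+)$ is finite, $V$ can be taken ergodic.}

\medskip\noindent
2) \emph{Conversely, if order $3$ collapses at $\delta=0$ then (\ref{exact}) holds with $c(\tau)=\Prob(V_0=V_\tau)$, and $c$ is convex. When $V_0=V_\tau$, almost surely $V_t=V_0$ for almost all $t$ in between. More generally, suppose that $B_2/b_2$ and $B_3/b_3$ stay within $\epsilon$ of one function $\tilde c$ of the total lag, for all nonconstant $f\in\T$ with $\varphi\ge0$. Then $\tilde c$ is within $\epsilon$ of $\Prob(V_0=V_\tau)$ and within $3\epsilon$ of a convex function.}

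\medskip\noindent
3) \emph{If order $4$ collapses at $\delta=0$, or if order $3$ collapses at each of a sequence of intervals $\delta\to0$, then the autocorrelation of $V$ is $e^{-\lambda\tau}$ with $\lambda\ge0$. If all orders collapse at $\delta=0$, then $V$ is in law the Kubo--Anderson process, which is redrawn from $\mu$ at Poisson times. For that process every order $n\ge2$ collapses at every $\delta$.}

\medskip\noindent
4) \emph{We have $F=k(f)h(\delta)$ for all $\delta>0$ and all $f\in\T$ with $\varphi(1)\ne0$ only if $V$ is constant in time. But if (\ref{exact}) holds, then for every $f$ with $|f|\le{\rm const}\,(1+x^4)$ and $\hat F$ defined,
\begin{equation}\label{Fb}
|\hat F(f,\delta)-c(\delta)|\le K_f\,[q(\delta)-c(\delta)],\qquad q(\delta)=2\int_0^1(1-u)c(u\delta)\,du,
\end{equation}
with $K_f$ given below, independent of $c$ and $\delta$. As $\delta\to\infty$, $\hat F/c\to1$ for all such $f$ if and only if $c$ is slowly varying. If $\mu$ has a finite nonzero third central moment, this is also equivalent to $\hat F(x^6,\delta)/\hat F(x^4,\delta)\to1$.}

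\medskip\noindent
For the exact part of 2), and for the statement about $\delta\to0$ in 3), it is enough to assume the collapse of $H$ itself, that is, for equally spaced times. In 2) the three-point formula is then obtained for those times. Here slowly varying means that $c>0$ and $c(a\tau)/c(\tau)\to1$ as $\tau\to\infty$, for each $a>0$. The table shows the effect of each demand for exactness.
\[
\begin{array}{|l|l|}\hline
\text{exact collapse of} & \text{possible autocorrelations of }V\\\hline
G\text{ and }H,\ \delta=0 & \text{all convex }c\text{ as in 1)}\\\hline
B_4,\ \delta=0 & e^{-\lambda\tau}\\\hline
G\text{ and }H,\ \text{all }\delta & e^{-\lambda\tau}\\\hline
F,\ \text{all }\delta & 1\\\hline
\end{array}
\]

Approximate factorization of the two-point function is known for volatility driven by a Gaussian process, at long lags or weak dependence \cite{robinson,cb}. Piecewise constant processes with independent heights are familiar as the mosaic model of geostatistics \cite{cd} and as regime switching models of long memory \cite{liu}, and the construction in 1) is of this classical kind. The closest exact result is due to Koike, Lin and Wang \cite{klw}. They characterize the pairs of random variables whose correlation survives every common transformation, and identify the possible correlation matrices, for continuous marginals, with the clique partition polytope. The identity $c=\Prob(V_0=V_\tau)$ also follows from their theorem. What we add is that the third point turns a partition into intervals and reduces the possible curves to the convex ones, together with the stability of this fact and the results on $\delta$ and $F$. Bianucci and Mannella \cite{bm} have calculated the Boolean cumulants of renewal step noise, and shown that exponential waiting times are singled out by their factorization. The four-point and all-order parts of 3) extend this from renewal processes to all stationary processes of the kind defined above.

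First we prove 1). Cut the time axis into intervals, or cells, by a stationary random rule, and give each cell an independent value of $V$ drawn from $\mu$. Let $c(\tau)$ be the probability that $0$ and $\tau$ lie in one cell. With $\psi_i=\varphi(V_{t_i})-\av\varphi$ we have
\[
B_2=\av{\psi_1\psi_2},\qquad B_3=\av{\psi_1\psi_2\psi_3}+\av\varphi\av{\psi_1\psi_3}.
\]
Condition on the cells. If the first and last times are in different cells, one of them is alone in its cell, and each of these averages vanishes. Otherwise all the times are in one cell. This gives (\ref{exact}).

By P\'olya's representation \cite{polya}, a convex $c$ as in 1) has the form $\int(1-\tau/T)_+\,\nu(dT)$, with $\nu$ a probability law on $(0,\infty]$. We realize it by drawing $T$ from $\nu$ and using cells of length $T$ with a uniform offset. When $c(\infty)=0$ and $c'(0+)$ is finite we can instead use a stationary renewal process, with $\Prob(\text{length}>\tau)=c'(\tau)/c'(0+)$. This is ergodic, and the probability of no renewal in $[0,\tau]$ is $\int_\tau^\infty|c'|=c(\tau)$. This proves 1).

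The formulas (\ref{exact}) also hold for the series $\sqrt{V_{j\Delta}}\,Z_j$ with any fixed time step $\Delta$. With $\mu$ gamma of shape $3/2$ we thus have time series, with power law memory if we wish, for which the curves of Figs.~(1B) and (1C) of \cite{holdom} are exactly one curve.

We now turn to the converse. Since
\[
\av{|Z|^{i\omega}}=\frac{2^{i\omega/2}}{\sqrt\pi}\,\Gamma\Big(\frac{1+i\omega}{2}\Big)\ne0,
\]
$\varphi$ runs over all real trigonometric polynomials in $\ln v$ as $f$ runs over $\T$. By uniqueness of Fourier transforms, these are dense in $L^p$, $p<\infty$, for any probability law on $(0,\infty)$. Equation (\ref{coll}) implies
\begin{equation}\label{rank}
B_n[\varphi](t)\,B_n[\chi](t')=B_n[\chi](t)\,B_n[\varphi](t')
\end{equation}
for any two such polynomials and any two lists of times $t,t'$. By H\"older's inequality this extends to all $\varphi,\chi$ in $L^n$ of the law of $A$. We shall also use the effect of adding a constant $z$ to $\varphi$. In (\ref{B}) a constant drops out at either end, while $QzQ=zQ$. Hence $B_n[\varphi+z]$ is a polynomial in $z$ whose $z^{n-2}$ coefficient is $B_2[\varphi](t_1,t_n)$.

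Take $\delta=0$. Bounded functions of $V_t$ are continuous in $t$ in every $L^p$, $p<\infty$, so $B_n\to b_n$ as the times merge. Some bounded $\chi$ has $b_n[\chi]\ne0$, because the $z^{n-2}$ coefficient of $b_n[\chi+z]$ is the variance of $\chi$. Merging the times $t'$ in (\ref{rank}) shows that $B_n[\varphi](t)$ is $b_n[\varphi]$ times a function of $t$ alone. Comparing $z^{n-2}$ coefficients identifies this function, and we obtain
\begin{equation}\label{key}
B_n[\varphi]=b_n[\varphi]\,c(t_n-t_1),\qquad B_2[\varphi](0,\tau)=b_2[\varphi]\,c(\tau).
\end{equation}
Here $c$ is continuous, $c(0)=1$, and $c$ is the autocorrelation of $V$. So the constants in a collapse cannot be chosen. Up to a common factor they must be those of a shared variance.

We treat the exact and approximate parts of 2) together, the former being the case $\epsilon=0$, $\tilde c=c$. For nonconstant $\varphi\ge0$ the Cauchy--Schwarz inequality gives $b_3\ge b_2^2/\av\varphi>0$, so the hypothesis reads $|B_n-\tilde c\,b_n|\le\epsilon b_n$ for $n=2,3$. Approximating by squares of trigonometric polynomials, we extend it to indicator functions. Divide $(0,\infty)$ into $N=2^m$ intervals $I_j$ of $\mu$-measure $1/N$. Then $\sum_jB_n[1_{I_j}]$ is the probability that all $n$ values of $V$ fall in the same $I_j$, up to $O(1/N)$, and $\sum_jb_n[1_{I_j}]\to1$. Since $\mu$ has no atoms, the limit $m\to\infty$ shows that
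\[
p(t_3-t_1)\equiv\Prob(V_{t_1}=V_{t_3})\qquad\text{and}\qquad\Prob(V_{t_1}=V_{t_2}=V_{t_3})
\]
are both within $\epsilon$ of $\tilde c(t_3-t_1)$. Subtracting,
\begin{equation}\label{noreturn}
\Prob(V_{t_1}=V_{t_3}\ne V_{t_2})\le2\epsilon .
\end{equation}

For $\epsilon=0$, Fubini's theorem now shows that $V$ is constant almost everywhere between two equal values. If only the collapse of $H$ is assumed, we get (\ref{noreturn}) for the midpoint. Repeated bisection then gives it for dyadic points, and continuity in probability for all $t_2$. For later use, replacing $I_j$ by $I_j\cap J$ in the two-point sum gives, when $\epsilon=0$,
\begin{equation}\label{diag}
\Prob(V_0=V_\tau\in J)=c(\tau)\,\mu(J).
\end{equation}

To obtain convexity, consider four times with spacings $u,\tau,u$, and let $e_{ij}$ be the indicator that $V$ takes equal values at the $i$th and $j$th. Then
\[
e_{13}+e_{24}-e_{23}-e_{14}\le(e_{13}+e_{24})(1-e_{23}).
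\]
This is obvious if $e_{23}=0$, and follows from the transitivity of equality if $e_{23}=1$. Averaging and using (\ref{noreturn}) twice,
\[
p(\tau+u)\le\tfrac12[p(\tau)+p(\tau+2u)]+2\epsilon .
\]
The last step is the standard argument for approximately convex functions \cite{nn}. Let $M\le1$ be the supremum of the excess of $p$ over its chords. Any point under a chord is the midpoint of the nearer endpoint and another point under that chord. Hence $M\le2\epsilon+M/2$, or $M\le4\epsilon$. The convex envelope of $p$ therefore lies between $p-4\epsilon$ and $p$. Raised by $2\epsilon$, it is within $2\epsilon$ of $p$ and within $3\epsilon$ of $\tilde c$. This proves 2).

There are two consequences worth recording. The first is that if $(V_0,V_\tau)$ has a joint density, as in the Heston and lognormal models, then $p(\tau)=0$ and so $\epsilon\ge|\tilde c(\tau)|$. In such models a collapse onto a nonzero curve can only concern a restricted family of functions.

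The second concerns the effective $\eta$. In \cite{holdom} the constants depend in principle on a shape parameter that varies with $\tau$, and freezing it is regarded as an approximation. Result 1) shows that the frozen version can be exact. The varying version cannot. Suppose that at some lag $G=b_2'/\sigma_f'^2$ for all nonconstant $f\in\T$, where the primes denote values computed from a shared gamma variance of shape $\eta'$. Then $B_2\,\sigma_f'^2=b_2'\,\sigma_f^2$, and each factor is a quadratic form in $f$. The ratio $b_2'/\sigma_f'^2$ is positive but not constant, since it tends to zero for $f=\cos(\omega\ln|x|)$ as $\omega\to\infty$. Take any finite-dimensional subspace containing two fixed functions with different ratios. There $\sigma_f'^2$ is positive semidefinite of rank at least two, so it is irreducible over the reals. It does not divide $b_2'$, so it divides $\sigma_f^2$. Thus $\sigma_f^2={\rm const}\;\sigma_f'^2$ on $\T$, and by density for indicator functions of $|x|$. Summing over fine partitions of a set shows that the two laws of $|X|$ are proportional, hence equal. So $\eta'$ is fixed by the one-point law and cannot depend on $\tau$.

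We next prove 3), beginning with $\delta=0$. If order 4 collapses, apply (\ref{key}) to the function $\varphi=\pm1$ that changes sign at the median of $\mu$. Then $\av\varphi=0$, $b_4=0$ and
\[
0=B_4=\av{\varphi_1\varphi_2\varphi_3\varphi_4}-\av{\varphi_1\varphi_2}\av{\varphi_3\varphi_4}.
\]
Letting $t_2$ and $t_3$ merge gives $c(\tau+\tau')=c(\tau)c(\tau')$. As $c$ is continuous and bounded, $c=e^{-\lambda\tau}$.

For the Kubo--Anderson process \cite{bf} the transition operator over a time $d$ is $\Pi+e^{-\lambda d}(1-\Pi)$, where $\Pi$ is the projection onto constants in $L^2(\mu)$. Let $(Lg)(v)=\av{f(X_0)g(V_\delta)\,|\,V_0=v}$. The moments of the $f_i$ are obtained by alternating $L$ with the transition operators over the gaps between sampling intervals. In $B_n$ each $Q$ subtracts $\Pi$ from one of these operators, so
\begin{equation}
B_n=e^{-\lambda[t_n-t_1-(n-1)\delta]}\int L\big[(1-\Pi)L\big]^{n-1}1\;d\mu .
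\end{equation}
This has the form (\ref{coll}) for every $n\ge2$ and every $\delta$.

Now suppose that all orders collapse for $V$ at $\delta=0$. By (\ref{key}) its $B_n$ are those of the Kubo--Anderson process with the same $\mu$ and $\lambda$. Expanding (\ref{B}) and using induction on $n$, the moments $\av{\varphi_1\cdots\varphi_n}$ agree as well. Merging times gives all mixed moments of $\varphi(V_{t_1}),\dots,\varphi(V_{t_n})$. With $\varphi=v/(1+v)$, which is bounded and injective, these determine the joint laws.

It remains to consider order 3 at a sequence of intervals $\delta\to0$. Since $A_t\to V_t$ in mean square, (\ref{rank}) passes to $\delta=0$, and the conclusions of 2) apply. Fix one of the intervals $\delta$. We use the fact that the derivative of an absolutely continuous function vanishes almost everywhere on each of its level sets. The path $A_t$ has derivative $(V_{t+\delta}-V_t)/\delta$, and by 2), $V_t=V_{t+\delta}$ implies $A_t=V_t$ almost surely. Fubini's theorem and stationarity then give two conclusions. First, for each $a$ we have $\Prob(A_0=a)\le\Prob(V_0=a)=0$, so the law of $A$ has no atoms. Second, for almost every $\tau$ the event $A_0=A_\tau$ almost surely entails $V_\tau=V_{\tau+\delta}$ and $V_0=V_\delta$, and hence $V_0=V_{\tau+\delta}$. The reverse implication follows from 2). Therefore
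\[
\Prob(A_0=A_\tau)=c(\tau+\delta)\qquad\text{for almost every }\tau>0 .
\]

The difference $B_3[\varphi+1]-B_3[\varphi]=B_2[\varphi]$ shows that (\ref{rank}) holds with $n=2$ at lags above $2\delta$. In it we take $\chi(v)=v$, for which $B_2=s^2\bar c(\tau)$ with
\[
\bar c(\tau)=\frac1{\delta^2}\int_{-\delta}^{\delta}(\delta-|u|)\,c(\tau+u)\,du .
\]
We sum over indicator functions $\varphi$ of a fine partition, as before, and find
\begin{equation}
c(\tau+\delta)\,\bar c(\tau')=c(\tau'+\delta)\,\bar c(\tau).
\end{equation}
By continuity this holds for all $\tau,\tau'>2\delta$. At a point of differentiability $\bar c(\tau)=c(\tau)+o(\delta)$, by the symmetry of the kernel. The terms of first order in $\delta$ thus give $c'(\tau)c(\tau')=c'(\tau')c(\tau)$ for almost all $\tau,\tau'$. A convex function is locally absolutely continuous, so $c=e^{-\lambda\tau}$. This proves 3).

We come to the departures from a Gaussian. Suppose $F=k(f)h(\delta)$. Then $\av{\varphi(A)}-\varphi(1)$ factorizes in the same way for all $f\in\T$, since it is unchanged by adding a constant to $\varphi$. Comparing with the limit $\delta\to0$, as we did for (\ref{key}), we get
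\[
\av{\varphi(A)}-\varphi(1)=g(\delta)\,[\av{\varphi(V)}-\varphi(1)]
\]
for some $g$. So the law of $A$ is $g\mu$ plus a mass $1-g$ at $v=1$. But $A_0=1$ means that $\int_0^\delta(V_u-1)\,du$ vanishes. The level set argument gives $\Prob(A_0=1)\le\Prob(V_\delta=1)=0$ for almost every $\delta$. Hence $g=1$ and $A$ has variance $s^2$ for arbitrarily large $\delta$. This forces the autocorrelation of $V$ to be identically one.

Now assume (\ref{exact}), so that $A$ has variance $s^2q(\delta)$ and $\hat F(x^4,\delta)=q(\delta)$. Define
\[
R(v)=\varphi(v)-\varphi(1)-\varphi'(1)(v-1),\qquad
K_f=\frac{s^2}{|\av{R(V)}|}\,\sup_{v>0}\frac{|R(v)|}{(v-1)^2}.
\]
The supremum is finite because $\varphi$ is smooth, bounded near zero and $O(v^2)$ at infinity. We have $\hat F=\av{R(A)}/\av{R(V)}$. On the event $V_0=V_\delta$ we know that $A_0=V_0$. By (\ref{diag}) this event contributes $c(\delta)\av{R(V)}$ to $\av{R(A)}$, and $c(\delta)s^2$ to the variance of $A$. Its complement therefore contributes $s^2(q-c)$ to the variance, and (\ref{Fb}) follows.

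It follows that $\hat F/c\to1$ for all these $f$ if and only if $q/c\to1$. If $c$ is slowly varying, Karamata's theorem \cite{bgt} gives $\int_0^\delta c\sim\delta c(\delta)$ and $\int_0^\delta\tau c\,d\tau\sim\delta^2c(\delta)/2$, so $q/c\to1$. For the converse put $y(u)=-\delta c'(u\delta)$, which is nonnegative and nonincreasing by convexity. Integration by parts gives
\begin{equation}\label{qc}
q-c=\int_0^1u(2-u)\,y(u)\,du\ \ge\ -\tfrac23\,\delta c'(\delta).
\end{equation}
So $q/c\to1$ implies $\delta c'(\delta)/c(\delta)\to0$, and $c$ is slowly varying.

For the last claim let $s_3=\av{(V-1)^3}$. The range of three uniform points in $[0,1]$ has density $6u(1-u)$, so (\ref{exact}) gives $\av{(A-1)^3}=s_3q_3$ with $q_3=6\int_0^1u(1-u)c(u\delta)\,du\ge c(\delta)$. Hence
\[
\frac{\hat F(x^6,\delta)}{\hat F(x^4,\delta)}=\frac{3s^2+s_3\,q_3/q}{3s^2+s_3},
\]
which tends to one exactly when $q_3/q$ does. Integrating by parts again,
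\[
q-q_3=\int_0^12u(1-u)^2\,y(u)\,du\ \ge\ \tfrac14(q-c).
\]
The inequality is Chebyshev's, applied with the weight $u(2-u)$ of (\ref{qc}) to the nonincreasing functions $y$ and $2(1-u)^2/(2-u)$. The latter has weighted mean $1/4$. Thus $(q-c)/4\le q-q_3\le q-c$, and $q_3/q\to1$ if and only if $c/q\to1$. This proves 4).

For example, $c=1/\ln(e+\tau/\tau_0)$ gives an ergodic volatility for which $\hat G$ and $\hat H$ equal $c$ at every lag and $\hat F/c\to1$. All three families of curves in \cite{holdom} then merge, with the tabulated constants. For $c\sim{\rm const}\;\tau^{-\alpha}$ with $0<\alpha<1$ we have instead $q/c\to2/[(1-\alpha)(2-\alpha)]$. By (\ref{Fb}) the relative deviation of each $\hat F$ from $c$ at large $\delta$ is then $O(\alpha)$ as $\alpha\to0$.

The data show only an approximate collapse, and for a few functions. To see how much this can tell us, we return to the picture of many superposed structures. Let $\mu$ be gamma with shape $\eta$, and let $\ell_n$ be its orthonormal (Laguerre) polynomials. We consider any dynamics with
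\begin{equation}\label{lanc}
\av{\ell_m(V_0)\,\ell_n(V_\tau)}=\rho_n(\tau)\,1_{m=n},\qquad1\ge\rho_1\ge\rho_2\ge\dots\ge0 .
\end{equation}
The square-root diffusion of the Heston model has this form with $\rho_n=e^{-n\lambda\tau}$ \cite{wong}. So does any sum of independent layers of cells, on any time scales, whose heights are gamma variables with a common scale. Indeed, given the cells, $V_0$ and $V_\tau$ share a gamma summand of some shape $\eta_*\le\eta$ and are otherwise independent. Eagleson's expansion \cite{eagleson} for such a pair gives $\rho_n=\av{(\eta_*)_n/(\eta)_n}$, where $(\eta)_n$ is the rising factorial.

Write $\hat G_a$ for $\hat G$ with $f=|x|^{2a}$. Under (\ref{lanc}), for $0<a<a'\le1$ and at every lag,
\begin{equation}\label{band}
\frac{w_1(a)}{w_1(a')}\,\hat G_{a'}\le\hat G_a\le\hat G_{a'},\qquad
w_1(a)=\frac{a^2}{\eta}\left[\frac{\Gamma(\eta)\Gamma(\eta+2a)}{\Gamma(\eta+a)^2}-1\right]^{-1}.
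\end{equation}
To derive this, note that the generating function of the Laguerre polynomials gives
\[
\av{V^a\ell_n(V)}^2=\av{V^a}^2\,\frac{(-a)_n^2}{n!\,(\eta)_n}.
\]
Let $w_n(a)$, $n\ge1$, be these numbers divided by their sum, the variance of $V^a$. Then $\hat G_a=\sum_nw_n(a)\rho_n$. The ratio $w_{n+1}/w_n=(n-a)^2/[(n+1)(\eta+n)]$ is strictly decreasing in $a$. Hence $w_n(a')/w_n(a)$ is largest at $n=1$, which gives the lower bound term by term. It also follows that $w_n(a')-w_n(a)$ changes sign once, so its partial sums $D_N$ are strictly positive. The upper bound is then
\[
\hat G_{a'}-\hat G_a=\sum_{N\ge1}D_N(\rho_N-\rho_{N+1})\ge0 .
\]
Both bounds are sharp. The lower one is approached by the square-root diffusion as $\tau\to\infty$. The upper one is attained if and only if all the $\rho_n$ are equal. Within the class (\ref{lanc}), the coincidence of just two of these curves at some lag therefore forces all the curves $\hat G$ to coincide there.

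For $\eta=3/2$ we find $w_1(1/8)=0.786$ and $w_1(1/4)=0.847$. So in every model of this class, the curve for $|x|^{1/4}$ lies between $92.8\%$ and $100\%$ of the curve for $|x|^{1/2}$. An overlap of that quality says little about the dynamics. On the other hand (\ref{band}) puts the curve for $x^2$ above all lower powers, whereas it is reported as the lowest curve in \cite{holdom}. Taken at face value, this excludes the whole class. It does not exclude exact collapse. If the $Z_j$ in our fixed step series are replaced by independent standardized variables of kurtosis $\beta$, the proof of 1) is unchanged. But now $G(x^2,\tau)=c(\tau)s^2/[\beta(1+s^2)-1]$, which is small when $\beta$ is large. We have not tested this possibility on data.

Finally we comment on turbulence. Holdom contrasted fluids, where the variance of the averaged volatility falls inversely with the time scale, with markets, where it falls more slowly. In the present setting this variance is $s^2q(\delta)$, and $\delta q(\delta)\to2\int_0^\infty c$. Exact collapse at every order and every sampling interval is available in the first regime, where the Kubo--Anderson process has $q\sim2/(\lambda\delta)$. Apart from frozen volatility, it is not available in the second. Long memory is compatible with exact collapse of the two and three-point functions at fine sampling, with any convex curve, but it must break the collapse at four points and at all sufficiently small nonzero sampling intervals.

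\end{document}
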